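# Large deviations of the entanglement across a cut in every eigenstate of a critical random Ising chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** The strong-randomness renormalization group (RG) predicts that the entanglement entropy $S$ across a cut of the critical random transverse-field Ising chain is distributed as $p(S|L)\sim L^{-\psi(S/\log L)}$, in ground and excited states alike. We prove this law for the exact eigenstates of the microscopic Hamiltonian when the squared couplings are gamma distributed. This family includes Gaussian couplings and every disorder strength. The law holds for every positive Rényi index and every eigenstate, even one chosen after the sample is known. In fact all $2^L$ eigenstates have the same entropy up to an error of order one, whose tail is at most $Ce^{-cy\log y}$ uniformly in $L$. We also prove that the law is not universal. It fails for randomly chosen excited states whenever the coupling distribution has an atom, as for binary disorder. Exact exponents for the bond dimensions of matrix product states follow.

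## I. Introduction

The cost of storing a state as a matrix product state (MPS) is exponential in its entanglement across each cut. In a disordered chain, rare cuts can therefore dominate the cost of the density matrix renormalization group (DMRG) and of its excited-state version, DMRG-X [1]. The tails of the entanglement distribution matter as much as its mean.

At infinite-randomness critical points, our knowledge of this distribution comes from Fisher's RG [2]. Refael and Moore used it to find the mean entropy [3], and Fagotti, Calabrese and Moore to find the generating function [4]. Devakul, Majumdar and Huse (DMH) obtained the large deviation function $\psi$ for a finite transverse-field Ising chain and applied it to DMRG [5]. Since the RG rules barely change in excited states [6,7], they proposed the same $\psi$ there.

Rigorous results cover neighboring questions. Following Le Doussal, Monthus and Fisher [8], Cheliotis proved the corresponding large deviation principle for the RG itself, formulated as a functional of Brownian motion [9]. Abdul-Rahman and Stolz proved an area law for all eigenstates of disordered XY chains, under a localization hypothesis that excludes the critical point [10]. Müller, Pastur and Schulte proved a logarithmic lower bound for the random dimer model [11].

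None of these results gives the distribution for the quantum Hamiltonian, and it is not evident that the RG should. Its errors are small for typical decimations, whereas $\psi$ describes samples whose probability is an arbitrary inverse power of $L$. In an excited state, moreover, a resonance at any single-particle energy adds entanglement.

In this paper we control these errors for gamma-distributed disorder and prove the DMH law in all eigenstates at once. The main new tool is a Poisson bound on the number of single-particle modes with weight on both sides of the cut. It needs no localization estimate and treats all energies together. We then show that for discrete disorder the neglected resonances do change the answer.

## II. The model and Fisher's renormalization group

Consider the open chain

$$
\mathcal H=\sum_{i=1}^{L-1}J_i\sigma_i^x\sigma_{i+1}^x-\sum_{i=1}^{L}h_i\sigma_i^z .
$$

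Signs can be removed by on-site unitaries, so we take $h_i,J_i>0$. Except in Sec. VI, the $h_i^2$ and $J_i^2$ are independent with density

$$
t^{\alpha-1}e^{-t}/\Gamma(\alpha),\qquad \alpha>0 . \tag{1}
$$

This is Dyson's disorder [12]. Gaussian couplings correspond to $\alpha=1/2$. Small couplings have the power-law distribution of Fisher's fixed point, and small $\alpha$ means strong disorder.

We cut between spins $x$ and $x+1$ and set $m=\min(x,L-x)$. Entropies are in bits, $\log$ is the natural logarithm, and $\langle\cdot\rangle$ is the disorder average. Constants $C,c$ never depend on $L$ or $x$.

Let $B$ be the $L\times L$ bidiagonal matrix with $B_{ii}=h_i$ and $B_{i+1,i}=J_i$. A Jordan–Wigner transformation gives $\mathcal H=i\sum_{jk}B_{jk}\gamma_{2j-1}\gamma_{2k}$. Write the singular value decomposition as

$$
B\zeta_\nu=\lambda_\nu\xi_\nu,\qquad B^T\xi_\nu=\lambda_\nu\zeta_\nu .
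$$

The $\lambda_\nu$ are positive and distinct. Each $\omega\in\{\pm1\}^L$ labels a Gaussian eigenstate, with energy $\sum_\nu\omega_\nu\lambda_\nu$ and correlation matrix $O_\omega=\sum_\nu\omega_\nu\xi_\nu\zeta_\nu^T$. Under (1) these energies are almost surely distinct, so there are no other eigenstates. We write $S_q(\omega)$ for the Rényi entropy across the cut, with $0<q\le\infty$.

Let $P$ project on the first $x$ coordinates. The two Majorana wave functions of mode $\nu$ have weights

$$
p_\nu=|P\xi_\nu|^2,\qquad p'_\nu=|P\zeta_\nu|^2
$$

to the left of the cut. We say that the mode *crosses* the cut if exactly one of these exceeds $1/2$. Let $N$ be the number of crossing modes.

In the RG every mode is a pair of single Majoranas, and each decimation across the cut adds half a bit. These decimations form a renewal process in the logarithm of the flow parameter, which runs up to order $\sqrt L$. The resulting prediction [5] is expressed through

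$$
\Lambda(t)=\frac{\sqrt{5+4e^{t/2}}-3}{4},\qquad
\psi(k)=\sup_t\,[tk-\Lambda(t)]=\tfrac12\phi(4k), \tag{2}
$$

$$
\phi(y)=\frac{3-2y-\sqrt{5+4y^2}}{2}+y\log\!\left[2y^2+y\sqrt{5+4y^2}\right].
$$

The following three results are proved in Secs. III, IV and VI, without using the RG.

**Result 1.** Assume (1), and let $\Delta_q=\max_\omega|S_q(\omega)-N/2|$. There is $C=C(\alpha,q)$ such that for all $L$, $x$ and $t\ge0$,

$$
\langle e^{t\Delta_q}\rangle\le\exp(Ce^{Ct}). \tag{3}
$$

In particular $\Pr(\Delta_q>y)\le Ce^{-cy\log y}$ for $y\ge1$.

**Result 2.** Assume (1), and choose $\omega$ by any rule, which may depend on the couplings. For every real $t$ and all $0\le k_1<k_2\le\infty$, as $m\to\infty$,

$$
\langle e^{tS_q}\rangle=m^{\Lambda(t)+o(1)},\qquad
\Pr\!\left(k_1\le\frac{S_q}{\log m}\le k_2\right)=m^{-\inf_{[k_1,k_2]}\psi+o(1)} . \tag{4}
$$

The errors are uniform in $L$ and in the rule.

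**Result 3.** Suppose instead that the couplings are independent, identically distributed and positive, and take some value with probability $\pi_*>0$. For uniformly random $\omega$ and any $k>0$,

$$
\Pr(S_1\ge k\log m)\ge m^{-1-720k\log(1/\pi_*)+o(1)} . \tag{5}
$$

Since $\psi(k)\sim4k\log k$, the law (4) is then false at large $k$.

## III. Entanglement of the exact eigenstates

### A. Entropy in terms of mode weights

Define the matrices $K_{\mu\nu}=\xi_\mu^TP\xi_\nu$ and $K'_{\mu\nu}=\zeta_\mu^TP\zeta_\nu$. Both are projections of rank $x$, so

$$
\sum_{\mu\ne\nu}K_{\mu\nu}^2=p_\nu(1-p_\nu), \tag{6}
$$

and likewise for $K'$. Eigenvectors of the Jacobi matrices $BB^T$ and $B^TB$ do not vanish at either end, so the weights lie in $(0,1)$. Put

$$
\ell_\nu=\log\frac{p_\nu}{1-p_\nu},\qquad
\ell'_\nu=\log\frac{p'_\nu}{1-p'_\nu},\qquad
D_b=\sum_\nu\left(e^{-b|\ell_\nu|}+e^{-b|\ell'_\nu|}\right).
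$$

The reduced state is a product of two-level states with probabilities $(1\pm\tau_i)/2$, where the $\tau_i$ are the singular values of the $x\times x$ block $PO_\omega P$ [13]. These are the cosines of the principal angles between the projections $P$ and $O_\omega PO_\omega^T$. In the basis $\xi_\nu$, the difference of the two projections is

$$
X_\omega=K-\Omega K'\Omega,\qquad\Omega=\mathrm{diag}(\omega).
$$

Its nonzero singular values are the nonzero sines of those angles, each taken twice [14]. Hence

$$
S_q(\omega)=\tfrac12\sum_je_q\big(\mathrm{sv}_j(X_\omega)\big), \tag{7}
$$

where $\mathrm{sv}_j$ is the $j$th largest singular value and $e_q(t)$ is the Rényi entropy of the pair $(1\pm\sqrt{1-t^2})/2$. With $b=\min(q,1/2)$,

$$
0\le e_q\le1,\qquad e_q(t)\le Ct^b,\qquad 1-e_q(t)\le C(1-t)^b .
$$

Because entropies decrease with $q$, the second bound need only be checked for $q\le1/2$ and the third for $q=\infty$. Both checks are immediate.

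Let $K_0$ and $K_0'$ be the diagonal matrices obtained by rounding $p_\nu$ and $p'_\nu$ to 0 or 1. Then $X_0=K_0-K_0'$ has $N$ singular values equal to 1 and the rest zero. For $E=X_\omega-X_0$, Weyl's inequalities give

$$
\mathrm{sv}_{N+j}(X_\omega)\le\mathrm{sv}_j(E),\qquad
1-\mathrm{sv}_{N+1-j}(X_\omega)\le\mathrm{sv}_j(E).
$$

Therefore $|2S_q-N|\le C\sum_j\mathrm{sv}_j(E)^b$.

By (6), column $\nu$ of $K-K_0$ has squared norm $\min(p_\nu,1-p_\nu)\le e^{-|\ell_\nu|}$. The same bound with $\ell'_\nu$ holds for $\Omega(K'-K_0')\Omega$. Thus $E$ is a sum of rank-one matrices with norms at most $e^{-|\ell_\nu|/2}$ and $e^{-|\ell'_\nu|/2}$. For $b\le1$ the functional $\sum_j\mathrm{sv}_j^b$ is subadditive (Rotfel'd's inequality [14]). We obtain the deterministic bound

$$
\Delta_q\le CD_{b/2}. \tag{8}
$$

### B. A Poisson bound

We now show that for every continuous $\varphi\ge0$,

$$
\Big\langle\exp\Big[\tfrac12\sum_\nu\varphi(\ell_\nu)\Big]\Big\rangle
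\le\exp\Big[\frac\alpha2\int\big(e^{\varphi(\ell)}-1\big)d\ell\Big], \tag{9}
$$

and that the same holds for the $\ell'_\nu$. The idea is to hold the spectrum fixed and push the modes away from the cut. This expands the volume of configurations at a bounded cost in probability.

*Spectral coordinates.* Choose $\xi_\nu(1)>0$ and let $w_\nu=\xi_\nu(1)^2$. The couplings are in bijection with the ordered $\lambda_\nu$ and the probability vector $w$. Write $w_\nu\propto e^{\theta_\nu}$, with $\theta$ defined modulo a common shift. These are the classical Toda coordinates; their relation to eigenvector positions is also used in Ref. [15].

The Jacobi matrix $M=BB^T$ has entries $M_{ii}=h_i^2+J_{i-1}^2$ and $M_{i,i+1}=h_iJ_i$. The Jacobian formula of Dumitriu and Edelman (Lemma 2.9 of Ref. [16]) can be written

$$
\prod_i dM_{ii}\prod_i d\log M_{i,i+1}\ \propto\ \prod_\nu d\lambda_\nu^2\;\frac{dw_1\cdots dw_{L-1}}{w_1\cdots w_L}.
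$$

The last factor is Lebesgue measure $d\theta$. Let $g$ run over all couplings. The left side equals $2^L\prod_i h_i^2\prod_g d\log g$, and $\prod_i h_i=\prod_\nu\lambda_\nu$. So

$$
\prod_g d\log g\ \propto\ d\theta\prod_\nu d\log\lambda_\nu .
$$

Relative to this measure, (1) has density proportional to $(\prod g)^{2\alpha}e^{-\sum g^2}$, and $\sum g^2=\sum\lambda_\nu^2$. The residues of the corner entry of the resolvent of $M$, together with $\lambda_\nu\zeta_\nu(L)=h_L\xi_\nu(L)$, give

$$
\xi_\nu(1)\,\zeta_\nu(L)=\frac{\prod g}{\lambda_\nu\prod_{\mu\ne\nu}(\lambda_\nu^2-\lambda_\mu^2)} .
$$

Since $\sum_\nu\zeta_\nu(L)^2=1$, it follows that $(\prod g)^{-2}=\sum_\nu c_\nu/w_\nu$, where the $c_\nu>0$ depend only on the spectrum. Given the spectrum, $\theta$ therefore has density

$$
\pi(\theta)\propto\Big(\sum_\nu e^{\theta_\nu}\Big)^{-\alpha}\Big(\sum_\nu c_\nu e^{-\theta_\nu}\Big)^{-\alpha}. \tag{10}
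$$

*Dependence of the weights on $\theta$.* The range of $P$ is spanned by $M^je_1$ with $0\le j<x$. So $K$ projects on the span of the vectors $(e^{\theta_\nu/2}\lambda_\nu^{2j})_\nu$. Because $\zeta_\nu(1)=\lambda_\nu\xi_\nu(1)/h_1$, the same holds for $K'$ with $2j+1$ in place of $2j$. The rest of the argument applies to either matrix.

Differentiating the projection gives $\partial p_\nu/\partial\theta_\mu=\delta_{\mu\nu}p_\nu-K_{\mu\nu}^2$. By (6),

$$
\frac{\partial\ell}{\partial\theta}=I-Q,\qquad
Q_{\nu\mu}=\frac{K_{\mu\nu}^2}{p_\nu(1-p_\nu)}\quad(\mu\ne\nu),\qquad Q_{\nu\nu}=0,
$$

where $Q$ is a stochastic matrix. A diagonal similarity makes $Q$ symmetric. Hence $I-Q$ is diagonally similar to $2A$, with $A$ symmetric, $0\le A\le I$ and $A_{\nu\nu}=1/2$.

*The deformation.* We may assume the integral in (9) is finite. Define

$$
F(\ell)=\tfrac12\int_{-\infty}^{\ell}(e^{\varphi}-1),\qquad
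\Phi_\nu(\theta)=\theta_\nu+F\big(\ell_\nu(\theta)\big).
$$

The map $\Phi$ is injective. Indeed, suppose $\Phi(\theta)=\Phi(\tilde\theta)$, and let $\nu$ maximize $\theta_\nu-\tilde\theta_\nu$. Since $Q$ is stochastic, $\ell_\nu$ is nondecreasing along the segment from $\tilde\theta$ to $\theta$. Thus

$$
0=\Phi_\nu(\theta)-\Phi_\nu(\tilde\theta)\ge\theta_\nu-\tilde\theta_\nu .
$$

Exchanging the two points gives $\theta=\tilde\theta$. The map commutes with common shifts, so it is also injective on the quotient, with the same Jacobian determinant.

With $\hat\varphi=\mathrm{diag}(\varphi(\ell_\nu))$, that determinant is

$$
\det[I+(e^{\hat\varphi}-I)A]=\det[I-A+A^{1/2}e^{\hat\varphi}A^{1/2}] .
$$

If $v$ is a unit eigenvector of the last matrix, its eigenvalue is a convex combination of 1 and the $e^{\varphi(\ell_\nu)}$, the latter with weights $(A^{1/2}v)_\nu^2$. Use concavity of the logarithm and sum over an eigenbasis:

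$$
\log\det D\Phi\ge\sum_\nu A_{\nu\nu}\varphi(\ell_\nu)=\tfrac12\sum_\nu\varphi(\ell_\nu).
$$

Each coordinate of $\theta$ moves by an amount in $[0,F(\infty)]$, so (10) gives $\pi(\Phi(\theta))\ge e^{-\alpha F(\infty)}\pi(\theta)$. By injectivity,

$$
1\ge\int\pi(\Phi(\theta))\det D\Phi\,d\theta
\ge e^{-\alpha F(\infty)}\int\pi(\theta)\,e^{\frac12\sum_\nu\varphi(\ell_\nu)}d\theta .
$$

Averaging over the spectrum proves (9).

Take $\varphi=te^{-b|\ell|}$, use $e^{ty}-1\le y(e^t-1)$ for $0\le y\le1$, and combine $\ell$ and $\ell'$ by Cauchy–Schwarz. This gives

$$
\langle e^{tD_b/4}\rangle\le\exp[\alpha(e^t-1)/b]. \tag{11}
$$

With (8) we obtain (3). The tail bound follows from Markov's inequality with $t$ a small multiple of $\log y$. This proves Result 1.

We will also need the number $n_R$ of modes with $\min(|\ell_\nu|,|\ell_\nu'|)<R$. Taking $0\le\varphi\le t$, equal to $t$ on $[-R,R]$ and zero outside $[-2R,2R]$, gives

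$$
\langle e^{tn_R/4}\rangle\le\exp[2\alpha R(e^t-1)]. \tag{12}
$$

## IV. Derivation of the entanglement distribution

It remains to find the distribution of $N$. We first express $N$ through the oscillations of one scalar function. We then approximate that function by a Markov process whose zeros can be counted exactly.

### A. Crossing modes and passages

Let $\eta=e^{-u}$ and $\lambda_\nu=e^{-u_\nu}$, and put $\Theta(t)=(1+e^{-2t})^{-1}$. For either half of the chain, list the couplings $g_1,g_2,\dots$ outward from the cut, omitting $J_x$. If that half has $n$ Majoranas, define

$$
W^{(n)}=\cfrac1{\eta+\cfrac{g_1^2}{\eta+\cfrac{g_2^2}{\ \ddots\ +g_{n-1}^2/\eta}}}
=\int\frac{\eta\,d\mu^{(n)}(\lambda)}{\eta^2+\lambda^2}. \tag{13}
$$

Here $\mu^{(n)}$ is the spectral measure at the end site. Thus $W^{(n)}\le1/\eta$ and $|d\log W^{(n)}/du|\le1$. Writing $W_\pm$ for the two halves, set

$$
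f(u)=\log(J_x^2W_-W_+),\qquad|f'|\le2 .
$$

The determinant $Z=\det(\eta^2+BB^T)$ counts monomer–dimer coverings of the Majorana chain, with weight $\eta$ per monomer and $g^2$ per dimer. Splitting it according to the dimer on $J_x$ gives

$$
\varrho(u)\equiv\frac{\partial\log Z}{\partial\log J_x^2}=\frac1{1+e^{-f(u)}} .
$$

Next, $BP-PB=J_xe_{x+1}e_x^T$, which in the singular bases reads

$$
\lambda_\mu K'_{\mu\nu}-\lambda_\nu K_{\mu\nu}=J_x\,\xi_\mu(x+1)\,\zeta_\nu(x). \tag{14}
$$

The diagonal of (14) shows that $\partial\log\lambda_\nu/\partial\log J_x=p'_\nu-p_\nu\equiv d_\nu$. Therefore

$$
\varrho(u)=\sum_\nu d_\nu\,\Theta(u-u_\nu). \tag{15}
$$

The matrix (14) has rank one, so the product of its $\mu\nu$ and $\nu\mu$ entries is $\lambda_\mu\lambda_\nu d_\mu d_\nu$. Each of those entries is at most $\max(\lambda_\mu,\lambda_\nu)(|K_{\mu\nu}|+|K'_{\mu\nu}|)$ in modulus. Summing over $\mu$ with (6) gives

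$$
|d_\nu|\sum_{\mu\ne\nu}|d_\mu|e^{-|u_\mu-u_\nu|}\le2p_\nu(1-p_\nu)+2p_\nu'(1-p_\nu'). \tag{16}
$$

Fix $R\ge20$. A *passage* is an interval with $f\le-R/2$ at one end and $f\ge R/2$ at the other. Let $\mathcal N$ be the largest number of passages with disjoint interiors. We claim that

$$
N-n_R\le\mathcal N\le\frac{N+D_1}{\tanh(R/4)} . \tag{17}
$$

For the upper bound, each passage changes $\varrho$ by at least $\tanh(R/4)$. By (15), the total variation of $\varrho$ is at most $\sum|d_\nu|\le N+D_1$.

For the lower bound, take a crossing mode with $|\ell_\nu|,|\ell'_\nu|\ge R$. Then $|d_\nu|\ge1-2e^{-R}$, and the sum in (16) is at most $8e^{-R}$. Consider the interval $|u-u_\nu|\le R/3$.

- The term $\nu$ of (15) changes across it by $|d_\nu|\tanh(R/3)$.
- Any other term changes by at most $|d_\mu|e^{R/3-|u_\mu-u_\nu|}$.

So $\varrho$ changes by at least $1-12e^{-2R/3}$. Because $0<\varrho<1$ and $12e^{-2R/3}\le(1+e^{R/2})^{-1}$, the interval is a passage. By (16), two such modes have $|u_\mu-u_\nu|\ge R-\log16>2R/3$, so their intervals are disjoint. This proves (17).

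### B. The effect of finite length

Extend each half to infinity with independent couplings. Put $\beta_1=1$ and $\beta_j\beta_{j+1}=g_j^{-2}$. Then (13) becomes the simple continued fraction $P_n/Q_n$ with partial quotients $\beta_j\eta$. For even $n$, let $\Sigma_o$ and $\Sigma_e$ be the sums of $\beta_j$ over odd and even $j\le n$, and put $\Sigma=\Sigma_o\Sigma_e$.

By Euler's rule, $P_n$ and $Q_n$ are sums of products of the $\beta_j\eta$ over increasing indices of alternating parity. Keeping terms through order $\eta^2$ gives $Q_nP_{n-1}\ge1+\eta^2\Sigma$. We also have

$$
W^{(n)}/W^{(n-1)}=1-1/(Q_nP_{n-1}),
$$

and the limit $W^{(\infty)}$ lies between successive convergents. Hence

$$
1\le W^{(\infty)}/W^{(n)}\le2\qquad\text{if }\eta^2\Sigma\ge1 . \tag{18}
$$

If $\eta^2\Sigma\le1$, the same rule gives $1\le Q_n\le\sum_j j!^{-2}$ and $1\le P_n/(\eta\Sigma_e)\le\sum_j[j!(j+1)!]^{-1}$. So

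$$
\tfrac13\le W^{(n)}/(\eta\Sigma_e)\le2\qquad\text{if }\eta^2\Sigma\le1 . \tag{19}
$$

Let $u_*$ be the smaller of the two values of $\frac12\log\Sigma$, one for each half. For $u\le u_*$, Eq. (18) lets us use infinite halves with an error $O(1)$ in $f$. For $u\ge u_*$, Eq. (19) shows that $f$ can never rise by more than $\log 6$. At most one passage therefore lies beyond $u_*$.

### C. An infinite half chain

*A gamma process.* Let $\mu$ be the spectral measure of an infinite half, and let $g_0^2$ be an independent variable with law (1). We claim that

$$
G\equiv g_0^2\mu=\sum_iw_i\delta_{\lambda_i},
$$

where the $(\lambda_i,w_i)$ form a Poisson process of intensity $\bar\mu(d\lambda)\,e^{-w}dw/w$, for a deterministic measure $\bar\mu$ of mass $\alpha$. Representations of this kind are due to Nakano, Trinh and Trinh [17]. Here is the argument in our case.

Take the $n\times n$ bidiagonal matrix whose squared entries $h_i^2$ and $J_i^2$ are independent gamma variables of shapes $\alpha(n-i+1)/n$ and $\alpha(n-i)/n$. By Theorem 3.4 of Ref. [16], its spectral weights are Dirichlet with all parameters $\alpha/n$, and are independent of its singular values. Multiplication by $g_0^2$ turns the weights into independent gamma variables of shape $\alpha/n$. The Laplace functional of the resulting measure is

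$$
\Big\langle\exp\Big[-\alpha\int\log(1+\varphi)\,d\mathcal L_n\Big]\Big\rangle,
$$

where $\mathcal L_n$ is the empirical distribution of singular values.

Each even moment of $\mathcal L_n$ is an average of finitely dependent terms, and converges in probability to a constant. The limit of the $2j$th moment is at most $C^jj!$. Hence $\mathcal L_n$ converges to a deterministic measure, which we call $\bar\mu/\alpha$. The leading matrix entries converge in law to those of our chain, so the spectral measure converges in law to $\mu$. The limiting Laplace functional is that of the stated Poisson process.

*Its low-energy intensity.* Write $\lambda=e^{-v}$. The variable

$$
t=\eta g_0^2W^{(\infty)}=\int\Theta(v-u)\,dG
$$

obeys the recursion $t=g_0^2\eta^2/(\eta^2+t')$, with $t'$ an independent copy. Its density is Dyson's [12], proportional to $t^{\alpha-1}(\eta^2+t)^{-\alpha}e^{-t}$. To check this, note that it makes the joint density of $(t,t')$ proportional to the symmetric function $(tt')^{\alpha-1}e^{-t-t'-tt'/\eta^2}$. The stationary law is unique because the continued fraction converges.

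As $u\to\infty$, the integral of this unnormalized density is $2u+O(1)$, and its first two moments are $1+O(\eta)$. For the gamma process, $\langle t\rangle=\int\Theta\,d\bar\mu$ and $\mathrm{Var}\,t=\int\Theta^2d\bar\mu$. Therefore

$$
\int\Theta\,d\bar\mu=\frac1{2u}+O(u^{-2}),\qquad
\int\Theta(1-\Theta)\,d\bar\mu=O(u^{-2}).
$$

Since $|\mathbf 1_{v>u}-\Theta|\le2\Theta(1-\Theta)$, we obtain

$$
\bar\mu(v>u)=\frac1{2u}+O(u^{-2}). \tag{20}
$$

*A piecewise linear approximation.* Fix a large $v_0$ with $0<\bar\mu(v>v_0)<\alpha$, and set $r_0=2u_0=1/\bar\mu(v>v_0)$. By (20), a quantile coupling replaces each $v_i>v_0$ by $\tilde v_i=v_i+O(1)$, where the $\tilde v_i$ have intensity $d\tilde v/(2\tilde v^2)$ on $\tilde v>u_0$. For these atoms put

$$
a_i=\int_{w_i}^\infty e^{-w}\frac{dw}w=-\log w_i+O(1+\log^+w_i),\qquad b_i=2\tilde v_i-a_i .
$$

The points $(a_i,b_i)$ are Poisson with intensity

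$$
\frac{da\,db}{(a+b)^2}\qquad\text{on } a>0,\ a+b>r_0 . \tag{21}
$$

The remaining atoms are independent of these, and we summarize them by

$$
b_0=\min\Big(r_0,\ \log\int_{v\le v_0}\lambda^{-2}dG\Big).
$$

The integral is at least a constant times a gamma variable, so $|b_0|$ has all moments.

Define $y_0(u)=b_0-u$ and $y_i(u)=\min(u-a_i,b_i-u)$. The contribution $w_i\eta/(\eta^2+\lambda_i^2)$ of an atom is within a factor 2 of $w_ie^{\min(u,2v_i-u)}$, and the total mass of $G$ is $g_0^2$. Hence for $u\ge\max(u_0,v_0)$,

$$
\log(g_0^2W^{(\infty)})=\log\sum_{i\ge0}e^{y_i(u)}+O(1+\log^+g_0^2). \tag{22}
$$

Let $\hat y(u)=\max_{i\ge0}y_i(u)$. At fixed $u\ge u_0$, the values $y_i$ with $i\ge1$ form a Poisson process on the line, and (21) bounds its density by $2/r_0$. Given the largest of them, the others are Poisson below it. Consequently

$$
\Big\langle\exp\sum_{i\ge0}e^{y_i(u)-\hat y(u)}\Big\rangle
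\le\exp\Big[2+\frac2{r_0}\int_0^\infty(e^{e^{-y}}-1)dy\Big]\le C . \tag{23}
$$

*The law of $\hat y$.* The function $\hat y$ has slope $\pm1$. Put $a=u-\hat y$, $b=u+\hat y$ and $r=a+b=2u$. For $u\ge u_0$ we have $a\ge0$ and $r\ge r_0$. Reveal the points (21) as $u$ grows.

- On a falling stretch, $b$ is constant, and $a$ grows until it meets a point with $b_i>b$. This happens at rate $\int_b^\infty db'/(a+b')^2=1/r$.
- On a rising stretch, $a=a_i$ is constant, and $b$ grows until it reaches $b_i$. All that is known about $b_i$ is that it exceeds $b$. Its conditional density is proportional to $(a+b_i)^{-2}$, so its hazard rate is again $1/r$.

Thus for $u\ge u_0$ the slope of $\hat y$ flips at the times of a Poisson process of intensity $du/u$, independently of the past.

### D. Counting zeros

Let $\hat f=\hat y_-+\hat y_+$ be the sum over the two independent halves. Let $\hat N$ be its number of zeros in $[u_0,u_0\sqrt m]$. Each flip changes the slope of $\hat f$ from $\pm2$ to $0$ or back, so sloped and flat pieces alternate.

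The variable $\varsigma=d|\hat f|/dr$ takes values in $\{1,0,-1\}$. Per unit $\log r$, it jumps from $\pm1$ to $0$ at rate 2, and from $0$ to each of $\pm1$ at rate 1. At a zero of $\hat f$ it changes from $-1$ to $1$.

Given $z>0$, let $\kappa=(\sqrt{5+4z}-3)/2$, so that $z=1+3\kappa+\kappa^2$. With $Y=|\hat f|+r$ and $\rho=r/Y\in(0,1]$, define

$$
H_1=Y^{-\kappa},\qquad
H_0=Y^{-\kappa}(1+\kappa\rho),\qquad
H_{-1}=Y^{-\kappa}\big[1+2\kappa\rho+\kappa(\kappa+1)\rho^2\big].
$$

Between flips, $dY/dr=1+\varsigma$, and direct differentiation gives

$$
\frac{dH_{\pm1}}{d\log r}=-2(H_0-H_{\pm1}),\qquad
\frac{dH_0}{d\log r}=-(H_1+H_{-1}-2H_0).
$$

So the drift cancels the expected jumps. At a zero, $\rho=1$ and $H_{-1}=zH_1$. It follows that $H_\varsigma$, multiplied by $z$ for every zero encountered so far, is a martingale. It is integrable because the number of zeros is at most one more than the Poisson number of flips.

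Since $\kappa>-1$ and $z>0$, each $Y^\kappa H_\varsigma$ lies between two positive constants. Also

$$
2u\le Y\le4u+|b_{0,-}|+|b_{0,+}| .
$$

Evaluate the martingale at $u_0$ and $u_0\sqrt m$, conditionally on $b_{0,\pm}$, and then average using the moments of $|b_{0,\pm}|$. The result is

$$
c\,m^{\kappa/2}\le\langle z^{\hat N}\rangle\le C\,m^{\kappa/2}. \tag{24}
$$

This is the exponent of Refs. [4,8,9], here obtained from the spectral measure of the chain.

### E. Control of the errors

Introduce a parameter $s\ge\log m$. Call an event *rare* if, for every $M$, its probability is at most $e^{-Ms}$ once $s$ is large, uniformly in $L$ and $x$. Call a variable *negligible* if, for every $\delta>0$, it is rare for its modulus to exceed $\delta s$. We show that $N-\hat N$ is negligible, using

$$
R=s^{1/2},\qquad U=s^{4/3}.
$$

**(i) Location of $u_*$.** The sequence $V_j=(-1)^j\log\beta_j$ has increments $\pm\log g_j^2$, which have exponential tails. Along odd $j$ it is a symmetric random walk.

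The shorter half gives $u_*\le\log2m+\max_{j\le2m}|V_j|$. A Chernoff bound with parameter $c/\sqrt m$ shows that $u_*>s^2\sqrt m$ has probability at most $Cme^{-cs^2}$, so it is rare.

Conversely, for either half, $\log\Sigma$ is at least the range of $V_j$ over odd $j<2m$, minus $\max_{j<2m}|\log g_j^2|$. It is rare for that maximum to exceed $s^2$. Suppose $\sqrt m/s^2>U$, and split the walk into order $s^2$ blocks of length about $m/s^2$. By the central limit theorem, each block independently moves by more than $\sqrt m/s$ with probability at least $c$. Outside a rare event, then, $2u_*\ge\sqrt m/s-s^2\ge2\sqrt m/s^2$.

In all cases, outside a rare event,

$$
\frac{\sqrt m}{s^2}\le\max(u_*,U)\le s^2\sqrt m . \tag{25}
$$

**(ii) Outside the window $[U,u_*]$.** The window is understood to be empty if $u_*<U$. For $u\le-\log J_x$ we have $f\le0$, and each passage has length at least $R/2$. So at most $1+2(U+|\log J_x|)/R$ passages lie below $U$, which is negligible. At most one lies beyond $u_*$, and at most two contain an end of the window in their interior.

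By (25), the window differs from $[u_0,u_0\sqrt m]$ only within $[u_0,U]\cup[\sqrt m/s^2,s^2\sqrt m]$. The number of flips there is Poisson with mean $O(\log s)$, so the number of zeros there is negligible. It therefore suffices to compare passages and zeros inside the window.

**(iii) Approximation inside the window.** Apply (23) and Markov's inequality at each integer $u$ in $[u_0,s^2\sqrt m]$. It is rare for any of the sums in (23) to exceed $s^2$. The logarithm of each sum is Lipschitz in $u$, which covers noninteger values. Together with (18) and (22), this shows that outside a rare event

$$
f(u)=\hat f(u)+f_0+O(\log s)\quad\text{on }[U,u_*], \tag{26}
$$

where $f_0=\log(J_x^2/g_{0,-}^2g_{0,+}^2)$ satisfies $|f_0|\le s^{6/5}$.

**(iv) Passages and zeros.** Consider the strip $|\hat f|\le s^{5/4}$. By (26), every sloped piece that traverses the strip contains a passage. Conversely, every passage contains in its interior a point of a sloped piece at which $\hat f=-f_0$. Thus the number of passages lies between the number of sloped pieces that traverse the strip and the number that meet it. The number of zeros lies between the same two numbers.

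Let $T$ count the sloped pieces that end with a flip inside the strip, in $[U,s^2\sqrt m]$. A piece that meets the strip without traversing it has an endpoint there. If it starts there, the preceding flat piece lies in the strip, and the sloped piece before that one ends there. Allowing for the ends of the window, the two numbers differ by at most $2T+3$.

A sloped piece spends an interval of length at most $s^{5/4}$ in the strip, and the flip rate is at most $2/U$. Given the past, it therefore contributes to $T$ with probability at most $2s^{-1/12}$. The total number of flips in $[u_0,s^2\sqrt m]$ is Poisson with mean $O(s)$. Given $M$, choose $M'$ such that there are at most $M's$ pieces except with probability $e^{-Ms}$. Then

$$
\Pr(T>\delta s)\le e^{-Ms}+2^{M's}(2s^{-1/12})^{\delta s}.
$$

So $T$ is negligible, and hence so is $\mathcal N-\hat N$. In particular, $\mathcal N>s^2$ is rare.

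**(v) Return to the modes.** Equation (17) gives

$$
-n_R\le\mathcal N-N\le D_1+2\mathcal Ne^{-R/2}.
$$

Equation (12) with $t=\frac12\log s$ shows that $n_R$ is negligible, and (11) does the same for $D_1$. The last term tends to zero when $\mathcal N\le s^2$. Therefore $N-\hat N$ is negligible.

Neither $N$ nor $\hat N$ depends on $s$. Summing the tail bound over $s=\log m+j$, $j\ge0$, with $M=t\delta+1$, gives $\langle e^{t|N-\hat N|}\rangle\le m^{t\delta}+C$ for large $m$. Since $\delta$ is arbitrary, Result 1 and Cauchy–Schwarz yield

$$
\Big\langle\exp\Big[t\max_\omega|S_q(\omega)-\hat N/2|\Big]\Big\rangle=m^{o(1)}
\qquad\text{for every }t>0 . \tag{27}
$$

By (24), $\langle e^{t\hat N/2}\rangle=m^{\Lambda(t)+o(1)}$. Hölder's inequality, applied in both directions with (27), transfers this to $S_q$ as the Hölder exponent tends to 1. This is the first statement in (4).

Because $\Lambda$ is finite and differentiable on the whole line, the Gärtner–Ellis theorem [18] gives the full large deviation principle with rate $\psi$. Continuity of $\psi$ on $[0,\infty)$ gives the second statement in (4). This proves Result 2.

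## V. Implications for DMRG

The cost estimate of Ref. [5] assumes a flat Schmidt spectrum with exactly $2^S$ nonzero values. Since Result 2 holds at arbitrarily small $q$, we can dispense with that assumption.

Fix $A>0$. Let $\chi_x(\omega)$ be the least number of Schmidt values that must be kept at cut $x$ for the discarded weight to be at most $L^{-A}$. For $0<q<1$, the weight beyond the largest $\chi$ values is at most $(2^{S_q}/\chi)^{(1-q)/q}$, a bound of the type used in Ref. [19]. It holds because the $\chi$th Schmidt weight, raised to the power $q$, is at most $2^{(1-q)S_q}/\chi$. For large $L$ we therefore have

$$
\tfrac12\,2^{S_\infty}\le\chi_x\le1+2^{S_q}L^{Aq/(1-q)} .
$$

Apply Result 2 and then let $q\to0$. For any $\gamma>0$ and any choice of eigenstate,

$$
\sum_x\langle\chi_x^{\gamma}\rangle=L^{1+\Lambda(\gamma\log2)+o(1)} . \tag{28}
$$

Full diagonalization of the DMRG-X effective Hamiltonian has $\gamma=6$. The exponent in (28) is then $(1+\sqrt{37})/4\approx1.771$. This establishes the value estimated in Ref. [5], for the true truncated bond dimensions at any polynomial accuracy.

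Let $k_c\approx0.417$ solve $\psi(k_c)=1$. Apply the exponential Markov inequality to the most entangled eigenstate at each cut, and sum over cuts. For any $\delta>0$, with probability tending to one,

$$
\max_{x,\omega}\chi_x(\omega)\le L^{k_c\log2+\delta},\qquad k_c\log 2\approx0.289 .
$$

The squared error of an MPS truncation is at most twice the sum of the discarded weights [19]. With high probability, then, all $2^L$ eigenstates of a sample have MPS approximations of this bond dimension, with any prescribed inverse-polynomial error. These statements concern the size of the representation and do not address the convergence of DMRG-X.

## VI. Discrete disorder

We now prove Result 3. Rescale so that the atom is at coupling 1. Take an even $n$ with $2\le n\le m-2$. With probability $\pi_*^{4n+6}$, we have $h_i=J_i=1$ for all $|i-x|\le n+1$. Assume this event, and consider the block of $2n$ sites $x-n<i\le x+n$.

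In the block, $M=BB^T$ has diagonal entries 2 and off-diagonal entries 1, so $[(M-2)^2]_{ii}=2$. Put $E_\nu=\lambda_\nu^2-2$. By Chebyshev's inequality, the modes with $|E_\nu|\le\sqrt3$ carry at least $1/3$ of the spectral weight at each site. Their total weight in the block is thus at least $2n/3$.

For each such mode, the eigenvalue equation keeps

$$
\xi_\nu(i)^2+\xi_\nu(i+1)^2-E_\nu\,\xi_\nu(i)\xi_\nu(i+1)
$$

constant along the block. The weights on any two pairs of adjacent sites therefore differ by a factor of at most $(2+\sqrt3)/(2-\sqrt3)<14$. Each side of the cut then holds at least $1/15$ of the mode's weight in the block, whatever the couplings outside. Hence

$$
\sum_\nu p_\nu(1-p_\nu)\ge\frac12\cdot\frac1{15}\cdot\frac{2n}3=\frac n{45}.
$$

The binary entropy satisfies $e_1(t)\ge t^2$, so (7) gives $S_1\ge\frac12\mathrm{Tr}X_\omega^2$. On averaging over $\omega$, the off-diagonal cross terms between $K$ and $K'$ vanish. By (6),

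$$
2^{-L}\sum_\omega S_1(\omega)\ge\tfrac12\sum_{\mu\ne\nu}K_{\mu\nu}^2\ge\frac n{90}. \tag{29}
$$

Since $S_1\le m$, at least a fraction $n/(180m)$ of the eigenstates have $S_1\ge n/180$. Choosing $n$ to be the first even integer above $180k\log m$ proves (5).

Taking instead the largest allowed $n$, Jensen's inequality and (29) give $\langle e^{tS_1}\rangle\ge\pi_*^{4n+6}e^{tn/90}$. For $t>360\log(1/\pi_*)$, this grows exponentially in $m$ rather than as a power. We have not tried to optimize these constants.

## VII. Conclusion

For gamma-distributed disorder of any strength, the DMH large deviation function is exact for the microscopic critical Ising chain. It holds over the whole range of $k$, for all positive Rényi indices and in every eigenstate. The entropies of different eigenstates of one sample differ by an amount of order one, with all exponential moments bounded uniformly in the length.

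For distributions with an atom, clean regions give excited states a heavier tail than the RG allows. The far tail of the excited-state entanglement is therefore not determined by the infinite-randomness fixed point alone.

The positive results use the gamma law in two places: the conditional density (10) and the Poisson representation of Sec. IV C. Their extension to other continuous distributions, including the box distribution simulated in Ref. [5], is not proved here.
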